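\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Banach space of density $\aleph_2$ without support sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26; Secondary 03E35, 03E75, 46B20}

\begin{abstract}
We prove that consistently there is a Banach space of density $\aleph_2$ with no
uncountable semi-biorthogonal system or, equivalently, with no support set. By a
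theorem of Todorcevic this is impossible for spaces of the form $C(K)$. Our space $X$
is an isometric predual of $\ell_1(\omega_2)$ and has a $C^\infty$ smooth renorming.
The quotient of $X$ by any closed subspace of density $\aleph_2$ is separable, so $X$
has no quotient of density $\aleph_1$. Moreover, $X$ cannot be covered by $\aleph_1$
hyperplanes. This answers a question of G\l odkowski and Koszmider and yields an
overcomplete set of cardinality $\aleph_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. A sequence $(x_i,f_i)_{i<\omega_1}$ in $X\times X^*$ is
an uncountable semi-biorthogonal system if
$$f_i(x_j)=0\ \text{ for } j<i,\qquad f_i(x_i)=1,\qquad f_i(x_j)\geq 0\ \text{ for } j>i.$$
It is biorthogonal if also $f_i(x_j)=0$ for $j>i$. A support set is a nonempty closed
convex $C\subseteq X$ such that for each $x\in C$ some $f\in X^*$ satisfies
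$f(x)=\inf_C f<\sup_C f$. Borwein and Vanderwerff \cite{BV} proved that $X$ contains a
support set if and only if it has an uncountable semi-biorthogonal system.

Rolewicz \cite{Rolewicz} showed that separable spaces contain no support sets and asked
whether all nonseparable spaces contain one. This is undecidable. Under Martin's
Maximum every nonseparable Banach space even has an uncountable biorthogonal system, by
a theorem of Todorcevic \cite{TodBiorth}. In the other direction, Kunen under CH (see
\cite{Negrepontis}) and Shelah under $\diamondsuit$ \cite{Shelah} found nonseparable
spaces with no uncountable biorthogonal system. Nonseparable spaces without support sets
were later forced by Koszmider \cite{KosRolewicz} and by Lopez-Abad and Todorcevic
\cite{LAT}. All these examples have density $\aleph_1$.

Above $\aleph_1$ there is a positive result in ZFC: every space $C(K)$ of density greater
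than $\aleph_1$ has an uncountable semi-biorthogonal system (Todorcevic \cite[Theorem
9]{TodBiorth}, together with \cite{BV}). Brech and Koszmider \cite{BK} showed that the
conclusion cannot be strengthened, by forcing a $C(K)$ of density $\aleph_2$ with no
uncountable biorthogonal system. These two results leave open whether Rolewicz's
question has a positive answer in ZFC for all Banach spaces of density greater than
$\aleph_1$. The aim of this paper is to show that it does not.

\begin{teo}\label{main}
It is relatively consistent with ZFC that $2^{\aleph_0}=\aleph_2$ and there is a Banach
space $X$ of density $\aleph_2$, with $X^*$ isometric to $\ell_1(\omega_2)$, such that:
\begin{enumerate}[(a)]
\item $X$ has no uncountable semi-biorthogonal system, and hence no support set;
\item $X/Y$ is separable for every closed subspace $Y\subseteq X$ of density $\aleph_2$;
\item $X$ is not the union of $\aleph_1$ closed hyperplanes;
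\item every bounded operator on $X$ is the sum of a multiple of the identity and an
operator with separable range;
\item $X$ has an equivalent norm which is $C^\infty$ smooth away from the origin.
\end{enumerate}
\end{teo}

Like the space of \cite{BK}, $X$ is an Asplund space. That space has no Fr\'echet smooth
renorming, while (e) shows that even the highest degree of smoothness does not produce
support sets at density $\aleph_2$.

Items (b) and (c) settle some further problems. G\l odkowski and Koszmider
\cite[Question 5(1)]{GK} asked whether ZFC proves that every nonseparable Banach space is
covered by $\aleph_1$ of its hyperplanes. They showed that this follows from CH and from
PFA, and that it holds in ZFC for many classes of spaces, among them the nonseparable
spaces $C(K)$ with $K$ scattered. By (c) the answer is negative, even for Asplund
spaces. In particular the Josefson--Nissenzweig theorem may fail at $\omega_1$: no
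$\omega_1$-sequence in the unit sphere of $X^*$ is weak$^*$ null. By the results of
\cite[Section 4]{GK}, the dual ball of $X$ therefore has a small diagonal in the sense
of Hu\v sek \cite{Husek}, although it is not metrizable.

By (b), $X$ has no quotient of density $\aleph_1$. This is a negative answer to the
analogue at $\aleph_1$ of the separable quotient problem; for the recent independence
of that problem see \cite{OpenAI} and \cite{Argyros}. Finally, a subset of a Banach
space is called overcomplete if its cardinality is the density of the space and each of
its subsets of the same cardinality is linearly dense. Klee \cite{Klee} found such sets
in separable spaces, and the nonseparable case was studied in \cite{RS} and
\cite{KosOver}. Under PFA there are none when the density has cofinality greater than
$\omega_1$ \cite[Theorem 8]{GK}. Our space has one of cardinality $\aleph_2$.

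The construction draws on several sources. The space is given by a triangular matrix,
in the spirit of Lazar and Lindenstrauss \cite{LL}. Forcing with finite-dimensional
normed spaces is due to Lopez-Abad and Todorcevic \cite{LAT}, whose examples of density
$\aleph_1$ include polyhedral spaces and spaces with few operators. To reach $\omega_2$
we use side conditions from a simplified morass, which is Koszmider's version
\cite{KosChains} of Todorcevic's method of models as side conditions, and an asymmetric
amalgamation modelled on the one in \cite{BK}.

The main new ingredient deals with the following difficulty. To destroy a
semi-biorthogonal system we must push a value $f_j(x_i)$ below zero, and on $\omega_2$
the amount by which we can push depends on the condition. Vectors and functionals are
known only approximately, and a condition which approximates them well might leave no
room for the push. So our conditions carry, for each row of the matrix and each side
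condition, a bound which no extension may exceed. The size of the push is then fixed
before the approximations are chosen.

In the remainder of this section we define the forcing. Section 2 contains the
amalgamation lemma. In Section 3 we define $X$ and prove Theorem \ref{main} and its
corollaries. In Section 4 we check that cardinals are preserved and comment on the
limits of the method.

Our notation is standard. Stronger conditions are smaller, and $\|\cdot\|_1$ is the
$\ell_1$-norm. The only nonstandard set-theoretic fact we need is the following.

\begin{prop}[{\cite[Proposition 4.1]{BK}}]\label{morass}
It is relatively consistent with ZFC+CH that there is a stationary family
$\F\subseteq[\omega_2]^{\omega}$, well-founded by inclusion, whose rank function satisfies:
\begin{enumerate}[(F1)]
\item if $T,T'\in\F$, $\rank(T)\leq\rank(T')$ and $\alpha\in T\cap T'$, then
$T\cap\alpha\subseteq T'$;
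\item if $M\prec H(\omega_3)$ is countable, $\omega_1,\omega_2,\F\in M$,
$W=M\cap\omega_2\in\F$, and $T_1,\dots,T_n\in\F$ have rank less than $\rank(W)$, then
there is $Z\in\F\cap M$ with $W\cap(T_1\cup\dots\cup T_n)\subseteq Z$.
\end{enumerate}
\end{prop}

From now on the ground model $V$ satisfies CH and contains such a family $\F$.

\begin{defi}
A matrix on $D\subseteq\omega_2$ is a function $h:D\times D\rightarrow\Q$ such that
$h(\alpha,\alpha)=1$, and $h(\alpha,\xi)=0$ whenever $\xi<\alpha$. Its rows are the
functions $h_\alpha=h(\alpha,\cdot)$.

Let $S\subseteq D$ be finite and let $u$ be a real function whose domain includes $S$.
There is a unique $(a_\tau)_{\tau\in S}$ such that $u=\sum_{\tau\in S}a_\tau h_\tau$ on
$S$. We call the $a_\tau$ the coefficients of $u$ on $S$, and we put
$$\|u\|_S=\sum_{\tau\in S}|a_\tau|,\qquad E_Su=\sum_{\tau\in S}a_\tau h_\tau .$$
\end{defi}

The coefficients depend only on $u|S$ and $h|(S\times S)$. By triangularity,
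\begin{equation}\label{tri}
\text{if $u$ vanishes on an initial segment $I$ of $S$, then $a_\tau=0$ for all $\tau\in I$.}
\end{equation}

\begin{lema}\label{basic}
Let $S\subseteq S'$ be finite subsets of $D$ such that $\|h_\beta\|_S\leq 1/2$ for all
$\beta\in S'\setminus S$. Let $a$ and $a'$ be the coefficients of $u$ on $S$ and on
$S'$, where $a$ is extended by zeros. Then
$$\|a'-a\|_1\leq 3\,(\|u\|_{S'}-\|u\|_S).$$
In particular $\|u\|_S\leq\|u\|_{S'}$.
\end{lema}
\begin{proof}
Put $m=\sum_{\beta\in S'\setminus S}|a'_\beta|$. Expanding on $S$ each $h_\beta$ with
$\beta\in S'\setminus S$, we get $a=a'|S+b$ with $\|b\|_1\leq m/2$. Hence
$\|u\|_S\leq\|u\|_{S'}-m/2$ and $\|a'-a\|_1\leq 3m/2$.
\end{proof}

\begin{defi}\label{forcing}
The forcing $\PP$ consists of all $p=(D_p,h^p,s_p,A_p,c_p)$ such that:
\begin{enumerate}[1.]
\item $D_p\in[\omega_2]^{<\omega}$ and $h^p$ is a matrix on $D_p$;
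\item $s_p:D_p\rightarrow\Q\cap(0,1/2]$, and $|h^p(\alpha,\xi)|\leq s_p(\xi)$ for all
distinct $\alpha,\xi\in D_p$;
\item $A_p\in[\F]^{<\omega}$, and $c_p$ assigns to each pair $(\alpha,T)$ with $T\in A_p$
and $\alpha\in D_p\setminus T$ a rational number such that
$$\|h^p_\alpha\|_{T\cap D_p}<c_p(\alpha,T)<1/2 .$$
\end{enumerate}
We put $q\leq p$ if each of the five components of $q$ includes the corresponding
component of $p$, and $\|h^q_\alpha\|_{D_p}\leq 1/2$ for all $\alpha\in D_q\setminus D_p$.
\end{defi}

Lemma \ref{basic} shows that $\leq$ is transitive. It also shows that
\begin{equation}\label{mono}
\|u\|_{T\cap D_p}\leq\|u\|_{D_p}\qquad\text{for } p\in\PP,\ T\in A_p \text{ and } u\in\R^{D_p}.
\end{equation}
The next fact is proved in Section 4, using only the results of Section 2.

\begin{prop}\label{cardinals}
$\PP$ preserves cardinals and forces $2^{\aleph_0}\leq\aleph_2$.
\end{prop}

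\section{Amalgamating conditions}

We begin by adding one ordinal to a condition.

\begin{lema}\label{point}
Let $p\in\PP$, $\xi\in\omega_2\setminus D_p$ and $\sigma:D_p\cap\xi\rightarrow\{-1,1\}$.
There is $q\leq p$ with $D_q=D_p\cup\{\xi\}$ and $h^q(\beta,\xi)=\sigma(\beta)s_q(\xi)$
for all $\beta\in D_p\cap\xi$.
\end{lema}
\begin{proof}
Let $A_q=A_p$, let $s_q(\xi)=\eps$ be a small positive rational, and define the new
column as in the statement. Let the new row $h^q_\xi$ vanish on $D_p$. Then
$\|h_\xi^q\|_{D_p}=0$, and we may put $c_q(\xi,T)=1/4$ whenever $\xi\notin T\in A_p$.

Let $T\in A_p$ and $\beta\in D_p\setminus T$, and let $(a_\tau)$ be the coefficients of
$h^p_\beta$ on $T\cap D_p$. If $\xi\notin T$, they do not change. If $\xi\in T$, the
coefficients of $h^q_\beta$ on $T\cap D_q$ are the same $a_\tau$ together with
$$a_\xi=h^q(\beta,\xi)-\sum_\tau a_\tau h^q(\tau,\xi),\qquad |a_\xi|\leq 3\eps/2 .$$
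So the finitely many strict inequalities in Definition \ref{forcing}.3 survive if $\eps$
is small enough.
\end{proof}

Fix a large regular cardinal $\theta$. A countable $M\prec H(\theta)$ is called suitable
if $\F,\PP\in M$ and $M\cap\omega_2\in\F$. As $\F$ is stationary, each element of
$H(\theta)$ belongs to a suitable model. Property (F2) holds for suitable models, since
$M\cap H(\omega_3)\prec H(\omega_3)$.

If $M$ is suitable and $p\in\PP\cap M$, then $D_p\subseteq M$. So adding
$M\cap\omega_2$ to $A_p$ gives a condition $p^M\leq p$.

\begin{defi}\label{copy}
Let $M$ be suitable, $W=M\cap\omega_2$, $q\in\PP$, $W\in A_q$ and $R=D_q\cap W$. A copy
of $q$ in $M$ is a condition $r\in M$ for which there is an increasing bijection
$e:D_q\rightarrow D_r$ such that:
\begin{enumerate}[(a)]
\item $e(\tau)=\tau$ for $\tau\in R$, and $e(\beta)<\beta$ for $\beta\in D_q\setminus R$;
\item $h^r(e(\beta),e(\zeta))=h^q(\beta,\zeta)$ and $s_r(e(\zeta))=s_q(\zeta)$ for
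$\beta,\zeta\in D_q$;
\item $A_q\cap M\subseteq A_r$, and $c_r(\tau,T)=c_q(\tau,T)$ for $T\in A_q\cap M$ and
$\tau\in R\setminus T$;
\item $T\cap D_r\subseteq R$ for each $T\in A_q$ with $\rank(T)<\rank(W)$.
\end{enumerate}
\end{defi}

Note that $D_r$ and all members of $A_r$ are subsets of $W$, so $D_q\cap D_r=R$.

\begin{lema}\label{reflect}
Let $M$ and $q$ be as in Definition \ref{copy}. If $q\in\mathcal D\in M$, then
$\mathcal D$ contains a copy of $q$ in $M$.
\end{lema}
\begin{proof}
By (F2) there is a countable $Z\in M$, $Z\subseteq W$, which includes $T\cap W$ for each
$T\in A_q$ of rank less than $\rank(W)$. Let $D_q=\{\beta_1<\dots<\beta_m\}$ and
$\gamma_l=\min((W\cup\{\omega_2\})\setminus\beta_l)$. Consider the statement that there
is a condition $r\in\mathcal D$, with $D_r=\{\beta'_1<\dots<\beta'_m\}$, such that:
\begin{itemize}
\item $\beta'_l=\beta_l$ if $\beta_l\in R$, and $\beta'_l\in\gamma_l\setminus Z$ otherwise;
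\item the rational arrays $(h^r(\beta'_k,\beta'_l))$ and $(s_r(\beta'_l))$ are those of $q$;
\item Definition \ref{copy}(c) holds.
\end{itemize}
All its parameters are in $M$, and $q$ witnesses it. Take a witness $r\in M$. If
$\beta_l\notin R$, then $\beta'_l\in W\cap\gamma_l\subseteq\beta_l$, which gives (a). The
choice of $Z$ gives (d).
\end{proof}

We come to the key lemma. It amalgamates a condition with its copy, and allows us to
move one row of the copy in a prescribed direction. The size of the move is limited
only by two numbers which never change when the condition is extended.

\begin{lema}\label{amalg}
Let $M,W,q,R,r,e$ be as in Definition \ref{copy}. Suppose that either $\eps=0$, or
$\eps$ is rational and $\alpha\leq\xi$ are elements of $D_q\setminus R$ such that
\begin{equation}\label{room}
c_q(\alpha,W)+\tfrac32|\eps|\leq\tfrac12\qquad\text{and}\qquad |\eps|\leq s_q(\xi)/4 .
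\end{equation}
Then there is $w\leq q,r$ with $D_w=D_q\cup D_r$ whose matrix $h$ satisfies, for all
$\beta\in D_q$,
\begin{align}
h_\beta&=E_Rh_\beta &&\text{on } D_r,\label{down}\\
h_{e(\beta)}&=E_Rh_\beta &&\text{on } D_q,\ \text{ if } \eps=0 \text{ or } \beta\neq\alpha,\label{up}\\
h_{e(\alpha)}&=E_Rh_\alpha+\eps\,(h_\xi-E_Rh_\xi) &&\text{on } D_q,\ \text{ if }\eps\neq 0.\label{push}
\end{align}
\end{lema}
\begin{proof}
Put $D_w=D_q\cup D_r$, $A_w=A_q\cup A_r$ and $s=s_w=s_q\cup s_r$. For $\tau\in R$ let
$h_\tau=h^q_\tau\cup h^r_\tau$. For $\beta\in D_q\setminus R$ let
$(a_{\beta\tau})_{\tau\in R}$ be the coefficients of $h^q_\beta$ on $R$. They are also
the coefficients of $h^r_{e(\beta)}$ on $R$. As $W\in A_q$,
\begin{equation}\label{small}
\sum_{\tau\in R}|a_{\beta\tau}|<c_q(\beta,W)<1/2 .
\end{equation}
The function $E_Rh_\beta=\sum_{\tau\in R}a_{\beta\tau}h_\tau$ is now defined on all of
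$D_w$, and we use (\ref{down})--(\ref{push}) to define the missing entries of $h$. On $R$
these formulas give the old values, because $h_\xi-E_Rh_\xi$ vanishes there. So $h$
extends $h^q$ and $h^r$.

\vspace{0.2cm}
\noindent\textit{Triangularity.} Let $\beta\in D_q\setminus R$. By (\ref{tri}),
$a_{\beta\tau}=0$ for $\tau<\beta$. Hence $E_Rh_\beta$ vanishes at all ordinals
$\leq\beta$, in particular below $e(\beta)$. Likewise $h_\xi-E_Rh_\xi$ vanishes below
$\xi$, and $e(\alpha)<\alpha\leq\xi$. Thus $h$ is a matrix on $D_w$.

\vspace{0.2cm}
\noindent\textit{Condition \ref{forcing}.2.} All new entries lie in columns
$\zeta\notin R$. For such $\zeta$ and for $\beta\in D_q\setminus R$, (\ref{small}) gives
$|E_Rh_\beta(\zeta)|\leq s(\zeta)/2$. The additional term in (\ref{push}) has absolute
value $|\eps|\leq s(\xi)/4$ at $\zeta=\xi$, and at most $\frac32|\eps|s(\zeta)$ at the
other $\zeta\in D_q\setminus R$. Since $|\eps|\leq1/8$, it is always at most $s(\zeta)/2$.

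\vspace{0.2cm}
\noindent\textit{The order.} By (\ref{small}) and (\ref{room}), for all
$\beta\in D_q\setminus R$ we have
\begin{equation}\label{order}
\|h_\beta\|_{D_r}<1/2\qquad\text{and}\qquad\|h_{e(\beta)}\|_{D_q}<1/2 .
\end{equation}
Indeed, the only row affected by $\eps$ satisfies
$\|h_{e(\alpha)}\|_{D_q}<c_q(\alpha,W)+\frac32|\eps|$.

\vspace{0.2cm}
\noindent\textit{Condition \ref{forcing}.3.} By Definition \ref{copy}(c), $c_q\cup c_r$
is a function. We show that the numbers $\|h_\beta\|_{T\cap D_w}$, for $T\in A_w$ and
$\beta\in D_w\setminus T$, keep their old values on the domains of $c_q$ and $c_r$, and
that all of them are less than $1/2$. Then $c_q\cup c_r$ extends to a function $c_w$ as
required, and $w\leq q,r$ by (\ref{order}).

\vspace{0.2cm}
\noindent\textit{Case 1. $T\in A_r$.}

Here $T\subseteq W$, so $T\cap D_w=T\cap D_r$. Nothing changes for $\beta\in D_r$. For
$\beta\in D_q\setminus R$ apply (\ref{mono}) to $r$ and use (\ref{order}).

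\vspace{0.2cm}
\noindent\textit{Case 2. $T\in A_q$.}

It is enough to prove that
\begin{equation}\label{same}
\|h_\beta\|_{T\cap D_w}=\|h_\beta\|_{T\cap D_q}\qquad\text{for all }\beta\in D_w\setminus T,
\end{equation}
since then we can argue as in Case 1, with $q$ in place of $r$. Put $I=T\cap D_r$. If
$\rank(T)<\rank(W)$, then $I\subseteq R$ by Definition \ref{copy}(d), and (\ref{same}) is
trivial. Otherwise (F1) implies that $I$ is an initial segment of $D_r$.

\vspace{0.2cm}
\noindent\textbf{Claim.} \textit{If $u$ is a linear combination of the rows $h_\gamma$,
$\gamma\in D_q$, and $u$ vanishes on $I\cap R$, then $u$ vanishes on $I$.}

\vspace{0.2cm}
\noindent\textit{Proof of the Claim.} By (\ref{down}), $u=E_Ru$ on $D_r$. As $I\cap R$ is
an initial segment of $R$, (\ref{tri}) shows that $E_Ru$ is a combination of rows
$h_\tau$ with $\tau\in R\setminus I$. These $\tau$ lie above all elements of $I$, so their
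rows vanish on $I$. This proves the Claim.

\vspace{0.2cm}
Now let $\beta\in D_w\setminus T$ and $v=E_{T\cap D_q}h_\beta$. Then $v=h_\beta$ on
$T\cap D_q$, which includes $I\cap R$. If $\beta\in D_q$, the Claim applied to
$h_\beta-v$ gives $v=h_\beta$ on $I$. If $\beta\in D_r\setminus R$, then $\beta$ lies above
$I$, so $h_\beta$ vanishes on $I$, and by the Claim so does $v$. In both cases
$v=h_\beta$ on $T\cap D_w$. By the uniqueness of coefficients, (\ref{same}) follows.
\end{proof}

\section{The main results}

Let $G\subseteq\PP$ be generic over $V$. In $V[G]$ put
$$h=\bigcup_{p\in G}h^p,\qquad s=\bigcup_{p\in G}s_p,\qquad A=\bigcup_{p\in G}A_p .$$
By Lemma \ref{point}, $h$ is a matrix on $\omega_2$. Its columns $e_\xi=h(\cdot,\xi)$ are
unit vectors of $\ell_\infty(\omega_2)$.

\begin{defi}
$X$ is the closed linear span of $\{e_\xi:\xi<\omega_2\}$ in $\ell_\infty(\omega_2)$. For
$S\subseteq\omega_2$, $X_S$ is the closed linear span of $\{e_\xi:\xi\in S\}$.
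\end{defi}

We identify $f\in X^*$ with the function $\xi\mapsto f(e_\xi)$. Then $\|f\|_S$ and $E_Sf$
make sense for finite $S$, and the row $h_\alpha$ is the evaluation at the coordinate
$\alpha$. If $\xi<\zeta$, then $h_\zeta(e_\zeta-e_\xi)=1$. So $X$ has density $\aleph_2$.

\begin{lema}\label{structure}
In $V[G]$ the following hold.
\begin{enumerate}[(a)]
\item If $p\in G$ and $x\in X_{D_p}$, then $\|x\|=\max_{\alpha\in D_p}|h_\alpha(x)|$, and
$|h_\beta(x)|\leq\|x\|/2$ for $\beta\notin D_p$.
\item Each $f\in X^*$ is uniquely of the form $\sum_{\alpha<\omega_2}f[\alpha]h_\alpha$
with $(f[\alpha])_\alpha\in\ell_1(\omega_2)$, and $\|f\|=\sum_\alpha|f[\alpha]|$.
\item For $W\in A$ and $f\in X^*$, the net $(E_{W\cap D_p}f)_{p\in G}$ converges in norm
to a functional $E_Wf$. The map $E_W$ is linear and $\|E_W\|\leq1$. Moreover
$E_Wh_\tau=h_\tau$ for $\tau\in W$, and $E_Wh_\xi=0$ if $W\subseteq\xi$.
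\item If $\gamma<\omega_2$ and $x\in X\setminus X_\gamma$, then $h_\xi(x)\neq0$ for some
$\xi\geq\gamma$.
\end{enumerate}
\end{lema}
\begin{proof}
If $p\in G$ and $\beta\notin D_p$, then $\|h_\beta\|_{D_p}\leq1/2$ by the definition of
the order. This gives (a). As $h^p$ is invertible, $x\mapsto(h_\alpha(x))_{\alpha\in D_p}$
is an isometry of $X_{D_p}$ onto $\ell_\infty(D_p)$. Consequently the $h_\alpha$ span
$\ell_1(\omega_2)$ isometrically in $X^*$, and $\|f\|_{D_p}\leq\|f\|$ for $f\in X^*$.

Let $W\in A$ or $W=\omega_2$. Consider $q\leq p$ in $G$, with $W\in A_p$ in the first
case. For $\beta\in D_q\setminus D_p$, (\ref{mono}) gives
$\|h_\beta\|_{W\cap D_p}\leq1/2$. So by Lemma \ref{basic},
$$\|E_{W\cap D_q}f-E_{W\cap D_p}f\|\leq3\,(\|f\|_{W\cap D_q}-\|f\|_{W\cap D_p}).$$
The numbers $\|f\|_{W\cap D_p}$ eventually increase along $G$ and are bounded by $\|f\|$.
Hence the net $(E_{W\cap D_p}f)_{p\in G}$ is Cauchy. For $W=\omega_2$ its limit agrees
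with $f$ on every $e_\xi$, which proves (b). For $W\in A$ we get (c); the stated
properties of $E_W$ hold eventually along the net.

For (d), take $f\in X^*$ which vanishes on $X_\gamma$ and has $f(x)\neq0$. By
(\ref{tri}) and the proof of (b), $f[\alpha]=0$ for all $\alpha<\gamma$.
\end{proof}

Say that a suitable model $M\in V$ captures an object of $V[G]$ if $M$ contains a name
for it and $M\cap\omega_2\in A$. Since $p^M\leq p$, a density argument shows that every
$\omega_1$-sequence of finite tuples of vectors and functionals is captured by some $M$.

For $x=(x^1,\dots,x^n)\in X^n$ and $f=(f^1,\dots,f^n)\in(X^*)^n$ we write
$\langle f,x\rangle=\sum_kf^k(x^k)$, and we apply $E_W$ coordinatewise. The next lemma
translates Lemma \ref{amalg} into a property of $X$. The vectors $x_i$ matter only in
its first part.

\begin{lema}\label{key}
Let $(x_i,f_i)_{i<\omega_1}$ be a sequence in $X^n\times(X^*)^n$ captured by $M$. Put
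$W=M\cap\omega_2$ and $\delta=M\cap\omega_1$, and let $i<\omega_1$.
\begin{enumerate}[(1)]
\item $\langle E_Wf_i,x_i\rangle$ is in the closure of
$\{\langle f_i,x_j\rangle:j<\delta\}$.
\item Suppose that $x\in X^n$, that $\alpha\leq\xi$ are in $\omega_2\setminus W$, and that
$$\Delta:=\sum_{k\leq n}f_i^k[\alpha]\cdot(h_\xi-E_Wh_\xi)(x^k)\neq0 .$$
Then there are $j,j'<\delta$ with
$\langle f_j,x\rangle<\langle E_Wf_i,x\rangle<\langle f_{j'},x\rangle$.
\end{enumerate}
\end{lema}
\begin{proof}
We work in $V$ and omit the dots over names. Let $p$ be a condition with $W\in A_p$ which
forces the hypotheses. We find an extension of $p$ which forces the conclusion.

We first prove (2). It suffices to find $j$, because $j'$ is then obtained by replacing
$x$ with $-x$. Extending $p$, we may assume that it decides $i$, $\alpha$, $\xi$ and the
sign of $\Delta$, that $\alpha,\xi\in D_p$, and that for some $K\in\N$ and some rational
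$\mu>0$ it forces
$$|\Delta|>\mu\qquad\text{and}\qquad\|x^k\|,\|f_i^k\|\leq K\quad(k\leq n).$$
Choose a rational $\eps\neq0$, of sign opposite to that of $\Delta$, which satisfies
(\ref{room}) for $p$. Then (\ref{room}) holds for every extension of $p$.

Only now do we choose a rational $\eta\in(0,1)$. Below, $O(\eta)$ denotes a quantity of
absolute value at most $C\eta$, where $C$ depends only on $n$ and $K$. We take $\eta$ so
small that $C\eta<|\eps|\mu$.

There are $q\leq p$ and rational combinations
$$y^k=\sum_{\zeta\in D_q}y^k_\zeta e_\zeta,\qquad g^k=\sum_{\beta\in D_q}g^k_\beta h_\beta$$
such that, with $R=W\cap D_q$, the condition $q$ forces
\begin{gather}
\|x^k-y^k\|<\eta,\qquad\|f_i^k-g^k\|<\eta,\label{appr1}\\
\|E_Wg^k-E_Rg^k\|<\eta,\qquad\|E_Wh_\xi-E_Rh_\xi\|<\eta .\label{appr2}
\end{gather}
To see this, go to any generic extension whose filter contains $p$, and choose $y^k$ and
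$g^k$ satisfying (\ref{appr1}). By Lemma \ref{structure}(c) there is $q_0\leq p$ in the
filter, with $D_{q_0}$ including their supports, such that (\ref{appr2}) holds with
$R=W\cap D_{q'}$ for all $q'\leq q_0$ in the filter. Any $q\leq q_0$ which forces these
facts is as required.

For a condition $r$ with $|D_r|=|D_q|$, let $\tilde y^k$ and $\tilde g^k$ be obtained
from $y^k$ and $g^k$ by moving the indices along the increasing bijection from $D_q$
onto $D_r$. The set of those $r$ for which there is $j<\omega_1$ such that
\begin{equation}\label{copyappr}
r\Vdash\|f_j^k-\tilde g^k\|<\eta\qquad(k\leq n)
\end{equation}
is defined from the name of the sequence and finitely many rationals. So it belongs to
$M$, and it contains $q$. By Lemma \ref{reflect} it contains a copy $r$ of $q$ in $M$. By
elementarity (\ref{copyappr}) holds for some $j<\delta$.

Let $w\leq q,r$ be given by Lemma \ref{amalg}. By (\ref{up}) and (\ref{push}), $w$ forces
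$$\tilde g^k(y^k)=(E_Rg^k)(y^k)+\eps\,g^k_\alpha\,(h_\xi-E_Rh_\xi)(y^k).$$
We have $\|\tilde g^k\|=\|g^k\|\leq K+1$ and $|g^k_\alpha-f_i^k[\alpha]|<\eta$, and
$\|E_W\|\leq 1$. So summing over $k$ and using (\ref{appr1})--(\ref{copyappr}), we see
that $w$ forces
$$\langle f_j,x\rangle=\langle E_Wf_i,x\rangle+\eps\Delta+O(\eta).$$
Since $\eps\Delta<-|\eps|\mu$, this proves (2).

For (1), repeat the argument with $x=x_i$, $\eps=0$ and an arbitrarily small $\eta$,
omitting $\alpha$ and $\xi$. Add to (\ref{copyappr}) the requirement
$\|x_j^k-\tilde y^k\|<\eta$. By Definition \ref{copy}(b), $h_\tau(\tilde y^k)=h_\tau(y^k)$
for $\tau\in R$. Hence (\ref{down}) gives
$$g^k(\tilde y^k)=(E_Rg^k)(\tilde y^k)=(E_Rg^k)(y^k).$$
Also $\|\tilde y^k\|=\|y^k\|$ by Lemma \ref{structure}(a). Thus $w$ forces
$\langle f_i,x_j\rangle=\langle E_Wf_i,x_i\rangle+O(\eta)$.
\end{proof}

We can now prove the five items of Theorem \ref{main}, all in $V[G]$.

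\begin{teo}\label{semi}
$X$ has no uncountable semi-biorthogonal system.
\end{teo}
\begin{proof}
Suppose that $(x_i,f_i)_{i<\omega_1}$ is one. Let $M$ capture it, and let $W$ and $\delta$
be as in Lemma \ref{key}. Since $f_\delta(x_j)=0$ for $j<\delta$, Lemma \ref{key}(1) gives
$(E_Wf_\delta)(x_\delta)=0$. Therefore
$$1=(f_\delta-E_Wf_\delta)(x_\delta)
=\sum_{\alpha\notin W}f_\delta[\alpha]\cdot(h_\alpha-E_Wh_\alpha)(x_\delta).$$
Choose $\alpha\notin W$ whose term is nonzero, and apply Lemma \ref{key}(2) with
$i=\delta$, $x=x_\delta$ and $\xi=\alpha$. We get $j<\delta$ with $f_j(x_\delta)<0$, a
contradiction.
\end{proof}

\begin{coro}\label{continuum}
$2^{\aleph_0}=\aleph_2$.
\end{coro}
\begin{proof}
Suppose that no countable subset of $X^*$ separates the points of $X$. Then the common
kernel of any countably many functionals is nonseparable. So we can choose recursively
$x_i\in\bigcap_{j<i}\ker f_j$ outside the closed span of $\{x_j:j<i\}$, and then $f_i$
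which vanishes on this span and has $f_i(x_i)=1$. This contradicts Theorem \ref{semi}.
Hence $X$ injects into $\R^\N$, and $2^{\aleph_0}\geq\aleph_2$. The other inequality is
part of Proposition \ref{cardinals}.
\end{proof}

\begin{teo}\label{jonsson}
If $Y$ is a closed subspace of $X$ of density $\aleph_2$, then $X/Y$ is separable.
\end{teo}
\begin{proof}
Otherwise $Y^\perp=(X/Y)^*$ is a nonseparable subspace of $\ell_1(\omega_2)$. So there
are $f_i\in Y^\perp$, $i<\omega_1$, whose supports have uncountable union. Let $M$
capture this sequence and put $W=M\cap\omega_2$. Choose $i$ and $\alpha\notin W$ with
$f_i[\alpha]\neq0$, and $\gamma<\omega_2$ with $W\cup\{\alpha\}\subseteq\gamma$.

As $X_\gamma$ has density at most $\aleph_1$, Lemma \ref{structure}(d) gives $x\in Y$ and
$\xi\geq\gamma$ with $h_\xi(x)\neq0$. Also $E_Wh_\xi=0$. By Lemma \ref{key}(2) there are
$j,j'$ with $f_j(x)<f_{j'}(x)$, although both numbers are zero.
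\end{proof}

\begin{teo}\label{hyper}
For any $\aleph_1$ nonzero functionals on $X$ there is a vector at which none of them
vanishes.
\end{teo}
\begin{proof}
Take $\lambda<\omega_2$ which includes the supports of all the given functionals, and let
$f$ be one of them. Choose a finite subset $F$ of its support with
$\sum_{\beta\in F}|f[\beta]|>\|f\|/2$. By Lemma \ref{point}, it is dense in $\PP$ to have
some $\xi=\lambda+n$, $n\in\N$, such that
$$h(\beta,\xi)=s(\xi)\cdot\operatorname{sign}f[\beta]\qquad\text{for all }\beta\in F.$$
For such a $\xi$, Definition \ref{forcing}.2 gives
$$f(e_\xi)\geq s(\xi)\Big(\sum_{\beta\in F}|f[\beta]|-\sum_{\beta\notin F}|f[\beta]|\Big)>0 .$$
For $t\in(0,1)$ put $x_t=\sum_nt^ne_{\lambda+n}$. We have just shown that
$t\mapsto f(x_t)$ is a nonzero power series, so it has only countably many zeros. Since
$2^{\aleph_0}>\aleph_1$, some $x_t$ avoids the kernels of all the given functionals.
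\end{proof}

\begin{coro}\label{range}
Every bounded operator from $X$ into a Banach space of density at most $\aleph_1$ has
separable range.
\end{coro}
\begin{proof}
Otherwise the closure of the range is the union of $\aleph_1$ separable closed
subspaces, each contained in one of its hyperplanes. The preimages of these hyperplanes
are hyperplanes which cover $X$, contrary to Theorem \ref{hyper}.
\end{proof}

\begin{coro}
$X$ contains an overcomplete set.
\end{coro}
\begin{proof}
By Lemma \ref{structure}(b) and Corollary \ref{continuum}, we can write
$X^*\setminus\{0\}=\{f_\gamma:\gamma<\omega_2\}$. Theorem \ref{hyper} provides vectors
$y_\beta$, $\beta<\omega_2$, with $f_\gamma(y_\beta)\neq0$ for all $\gamma\leq\beta$.
Rescaling, we may take them distinct. Every hyperplane contains at most $\aleph_1$ of
them, so any $\aleph_2$ of them are linearly dense.
\end{proof}

\begin{teo}\label{few}
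For every bounded operator $T:X\rightarrow X$ there is $t\in\R$ such that $T-tI$ has
separable range.
\end{teo}
\begin{proof}
Let $f_i=(T^*h_i,-h_i)$ for $i<\omega_1$. Let $M$ capture this sequence, let $W$ and
$\delta$ be as in Lemma \ref{key}, and take $\gamma<\omega_2$ with $W\subseteq\gamma$. Note
that $\delta\in\gamma\setminus W$. Put $t=(T^*h_\delta)[\delta]$.

Let $y\in X$ and $x=(y,Ty)$. Then $\langle f_j,x\rangle=0$ for all $j$. So in Lemma
\ref{key}(2), applied with $i=\alpha=\delta$ and any $\xi\geq\gamma$, we must have
$$0=\Delta=t\,h_\xi(y)-h_\xi(Ty).$$
By Lemma \ref{structure}(d), the range of $T-tI$ is included in $X_\gamma$. It is
separable by Corollary \ref{range}.
\end{proof}

\begin{prop}\label{smooth}
$X$ has an equivalent norm which is $C^\infty$ smooth away from the origin.
\end{prop}
\begin{proof}
This is the usual argument for norms which depend locally on finitely many coordinates.
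Let $\varphi:\R\rightarrow[0,\infty)$ be even, convex and $C^\infty$, with $\varphi=0$ on
$[0,3/4]$ and $\varphi(1)=1$. Put $\Phi(x)=\sum_\alpha\varphi(h_\alpha(x))$. The set
$U=\{x:\Phi(x)\leq1\}$ is closed, convex and symmetric, and
$\frac34B_X\subseteq U\subseteq B_X$.

Given $x\in B_X$, choose $p\in G$ and $y\in X_{D_p}$ with $\|x-y\|<1/10$. If
$\|z-x\|<1/20$, then Lemma \ref{structure}(a) gives $|h_\beta(z)|<3/4$ for all
$\beta\notin D_p$. So near $x$ the function $\Phi$ is a finite sum, and it is $C^\infty$.
If $\Phi(x)=1$, then $\Phi'(x)x\geq1$ by convexity. By the implicit function theorem, the
Minkowski functional of $U$ is $C^\infty$ away from the origin.
\end{proof}

Theorem \ref{main} now follows from Lemma \ref{structure}(b), Corollary \ref{continuum},
Theorems \ref{semi}, \ref{jonsson}, \ref{hyper} and \ref{few}, and Proposition
\ref{smooth}.

\section{The preservation of cardinals}

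It remains to prove Proposition \ref{cardinals}. It is the conjunction of Lemmas
\ref{proper} and \ref{chain} below.

\subsection{Generic conditions.}

\begin{lema}\label{proper}
$\PP$ preserves $\omega_1$ and forces $2^{\aleph_0}\leq\aleph_2^V$.
\end{lema}
\begin{proof}
Let $M$ be suitable and $p\in\PP\cap M$. We check that $p^M$ is $(M,\PP)$-generic. Let
$\mathcal D\in M$ be dense and $q\leq p^M$; we may assume that $q\in\mathcal D$. By Lemma
\ref{reflect}, $\mathcal D\cap M$ contains a copy of $q$. By Lemma \ref{amalg} with
$\eps=0$, this copy is compatible with $q$.

If $M$ contains a name for a function from $\omega$ to the ordinals, then $p^M$ forces
its range to be included in $M$. As every condition and every such name belong to a
common suitable model, $\omega_1$ is preserved. Similarly, if $M$ contains a name
$\dot a$ for a subset of $\omega$, then $p^M$ forces that $\dot a$ equals the countable name
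$$\{(\check n,q):n\in\omega,\ q\in\PP\cap M,\ q\Vdash\check n\in\dot a\}.$$
By CH we have $|\PP|=\aleph_2$, and there are only $\aleph_2^{\aleph_0}=\aleph_2$ names of
this form.
\end{proof}

\subsection{The chain condition.}

\begin{lema}\label{chain}
$\PP$ satisfies the $\aleph_2$-chain condition.
\end{lema}
\begin{proof}
Consider $\aleph_2$ conditions. The support $D_p\cup\bigcup A_p$ of each is countable. By
CH we may assume that the supports form a $\Delta$-system with root $S$. Discarding at
most $\aleph_1$ conditions, we may assume that $S$ is an initial segment of each support.
Using CH again, we find two conditions $p_1,p_2$ with the same $R=D_{p_l}\cap S$, with
the same restrictions of $h^{p_l}$ and $s_{p_l}$ to $R$, and with the same restriction of
$c_{p_l}$ to the pairs $(\tau,T)$ such that $\tau\in R$ and $T\subseteq S$.

Define $w$ by taking the unions of the five components. Fill in the missing entries of
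the matrix with $0$ and the missing values of $c_w$ with $1/4$. Let $l\in\{1,2\}$ and
$\beta\in D_w\setminus D_{p_l}$. The row $h^w_\beta$ vanishes on $R$ by triangularity, and
so it vanishes on $D_{p_l}$. Moreover $T\cap D_w=T\cap D_{p_l}$ for each $T\in A_{p_l}$.
Thus the numbers $\|h^w_\beta\|_{T\cap D_w}$ keep their old values for the old pairs
$(\beta,T)$ and are zero for the new ones. It follows that $w$ is a condition and
$w\leq p_1,p_2$.
\end{proof}

\subsection{CH and larger densities.}

The failure of CH in Theorem \ref{main} is necessary. By the proof of Corollary
\ref{continuum}, a space with no uncountable biorthogonal system has cardinality at
most $2^{\aleph_0}$. Also, every space of dimension greater than one is covered by
$2^{\aleph_0}$ hyperplanes. The density $\aleph_2$ is the least possible for a
nonseparable space satisfying (c), by the proof of Corollary \ref{range}.

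We do not know whether a Banach space of density $\aleph_3$ can fail to have an
uncountable biorthogonal or semi-biorthogonal system. Our argument does not reach that
far. Both Case 2 of Lemma \ref{amalg} and Lemma \ref{chain} use the fact that the
relevant countable sets meet in initial segments, and this is a special feature of
$\omega_2$.

\bibliographystyle{amsplain}

\begin{thebibliography}{30}

\bibitem{Argyros}
S.~A. Argyros, \emph{A description of the space with no separable quotient presented by
OpenAI}, preprint, 2026, arXiv:2611.21328.

\bibitem{BV}
J.~M. Borwein and J.~D. Vanderwerff, \emph{Banach spaces that admit support sets}, Proc.
Amer. Math. Soc. \textbf{124} (1996), 751--755.

\bibitem{BK}
C.~Brech and P.~Koszmider, \emph{Thin-very tall compact scattered spaces which are
hereditarily separable}, Trans. Amer. Math. Soc. \textbf{363} (2011), 501--519;
arXiv:1005.3528.

\bibitem{GK}
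D.~G\l odkowski and P.~Koszmider, \emph{On coverings of Banach spaces and their subsets by
hyperplanes}, Proc. Amer. Math. Soc. \textbf{150} (2022), 817--831; arXiv:2103.05097.

\bibitem{Husek}
M.~Hu\v sek, \emph{Topological spaces without $\kappa$-accessible diagonal}, Comment.
Math. Univ. Carolin. \textbf{18} (1977), 777--788.

\bibitem{Klee}
V.~Klee, \emph{On the borelian and projective types of linear subspaces}, Math. Scand.
\textbf{6} (1958), 189--199.

\bibitem{KosChains}
P.~Koszmider, \emph{On strong chains of uncountable functions}, Israel J. Math.
\textbf{118} (2000), 289--315.

\bibitem{KosRolewicz}
P.~Koszmider, \emph{On a problem of Rolewicz about Banach spaces that admit support
sets}, J. Funct. Anal. \textbf{257} (2009), 2723--2741.

\bibitem{KosOver}
P.~Koszmider, \emph{On the existence of overcomplete sets in some classical nonseparable
Banach spaces}, J. Funct. Anal. \textbf{281} (2021); arXiv:2006.00806.

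\bibitem{LL}
A.~J. Lazar and J.~Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and
their representing matrices}, Acta Math. \textbf{126} (1971), 165--193.

\bibitem{LAT}
J.~Lopez-Abad and S.~Todorcevic, \emph{Generic Banach spaces and generic simplexes}, J.
Funct. Anal. \textbf{261} (2011), 300--386.

\bibitem{Negrepontis}
S.~Negrepontis, \emph{Banach spaces and topology}, Handbook of set-theoretic topology,
North-Holland, Amsterdam, 1984, pp.~1045--1142.

\bibitem{OpenAI}
OpenAI, \emph{Relative independence of the separable quotient problem}, preprint, 2026,
github.com/openai/math.

\bibitem{Rolewicz}
S.~Rolewicz, \emph{On convex sets containing only points of support}, Comment. Math.
Special Issue \textbf{1} (1978), 279--281.

\bibitem{RS}
T.~Russo and J.~Somaglia, \emph{Overcomplete sets in non-separable Banach spaces}, Proc.
Amer. Math. Soc. \textbf{149} (2021), 701--714.

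\bibitem{Shelah}
S.~Shelah, \emph{Uncountable constructions for B.A., e.c. groups and Banach spaces},
Israel J. Math. \textbf{51} (1985), 273--297.

\bibitem{TodBiorth}
S.~Todorcevic, \emph{Biorthogonal systems and quotient spaces via Baire category
methods}, Math. Ann. \textbf{335} (2006), 687--715.

\end{thebibliography}

\end{document}
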